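\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Unboundedness of generalised log canonical surfaces]{A Short Proof of Unboundedness for Generalised Log Canonical Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hacon and Jiang that generalised log canonical models of surfaces with fixed coefficients and volume can be unbounded in every Kodaira dimension. One construction covers all cases, and it gives an explicit lower bound for the degree of every projective embedding. We also show that such models are bounded when the canonical divisor of the singular surface has no sections.
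\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero.

\medskip

The canonical bundle formula makes the base of the Iitaka fibration of a good minimal model into a generalised pair with ample log canonical divisor. The moduli theory of minimal models therefore leads one to ask whether such generalised pairs are bounded. The terminology is recalled in \S\ref{S:gpair} and \S\ref{S:bdd}.

\begin{defn}
Let $d\in\bN$ and $v\in\bQ^{>0}$, and let $\Phi\subset\bQ^{\geq0}$ satisfy the DCC. A projective generalised pair $(X,B+M)$ with data $X'\to X$ and $M'$ belongs to $\cF_{glc}(d,\Phi,v)$ if
\begin{itemize}
\item it is generalised lc and $\dim X=d$,
\item $B$ has coefficients in $\Phi$,
\item $M'$ is a combination $\sum\mu_iM_i'$ of nef Cartier divisors with $\mu_i\in\Phi$, and
\item $K_X+B+M$ is ample of volume $v$.
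\end{itemize}
\end{defn}

The members with $M'=0$ are bounded \cite{HMX18}, and so are the generalised klt members \cite{Bir21}. For $d=2$, a bound on the Cartier index of $M$ also suffices \cite{Fil18}. Birkar and Hacon showed that the whole set can be unbounded for $d=3$, and asked about $d=2$ \cite[\S5]{BH22}. Hacon and Jiang answered with counterexamples of every Kodaira dimension \cite[Theorem 1.2]{HJ25}. Our aim is to give a short proof of their theorem.

The Kodaira dimension of a singular surface $X$ has two meanings, and we treat both. We write $\kappa(X)$ for the usual birational invariant, computed on a resolution, and $\kappa(X,K_X)$ for the Iitaka dimension of $K_X$.

\begin{thm}\label{thm:unbdd}
Let $\Phi=\{0,1\}$ and $v=270$. The following subsets of $\cF_{glc}(2,\Phi,v)$ are not bounded:
\begin{enumerate}
\item for each $\kappa\in\{-\infty,0,1,2\}$, the set $\cP_\kappa$ of members with $\kappa(X)=\kappa$;
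\item for each $\kappa\in\{0,1,2\}$, the set of members with $\kappa(X,K_X)=\kappa$.
\end{enumerate}
In each case the underlying surfaces are already unbounded, even if we require that $B=0$, that $K_X$ is nef and Cartier, and that $M$ is an ample Weil divisor.
\end{thm}

The value $-\infty$ cannot be added to (2), for any choice of $\Phi$ and $v$.

\begin{thm}\label{thm:bdd}
For any DCC set $\Phi\subset\bQ^{\geq0}$ and any $v\in\bQ^{>0}$, the members of $\cF_{glc}(2,\Phi,v)$ with $H^0(X,K_X)=0$ form a bounded family.
\end{thm}

The theorem in \cite{HJ25} is stated for $\kappa(X)$, but the examples there are sorted by $\kappa(X,K_X)$, and for the value $-\infty$ they are weak Fano surfaces. These particular surfaces turn out to be bounded, as we check directly in Remark \ref{rem:weakFano}. Thus Theorem \ref{thm:unbdd} contains every case of \cite[Theorem 1.2]{HJ25} for the first meaning, and every case that is true for the second.

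We keep the basic idea of \cite[\S4.1]{HJ25}: blow up points on an elliptic curve so that a nef divisor restricts to a torsion class of large order, contract the curve, and study polarisations by restricting them to it. Torsion of growing order is already used in \cite[\S5]{BH22}. The geometry goes back to Zariski \cite{Zar62}, and our use of linearly independent points is taken from Hironaka's example \cite[Example V.5.7.3]{Har77}.

The simplification has two sources. First, a single construction works on any suitable regular surface containing an elliptic curve, and the contraction needs only Serre vanishing. This replaces the four constructions of \cite{HJ25} and the positivity theorems for blow ups on which they rely. Second, we bound the sectional genus of every embedding from below (Proposition \ref{prop:degree}). This replaces the argument with non-projective algebraic spaces and Hilbert schemes. The proof of Theorem \ref{thm:unbdd} is in \S\ref{S:unbdd} and is independent of \S\ref{S:proofbdd}.

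\section{Preliminaries}

\subsection{Generalised pairs}\label{S:gpair}
A projective \emph{generalised pair} $(X,B+M)$ with data $\phi:X'\to X$ and $M'$ is given by a birational morphism $\phi$ of normal projective varieties, a $\bQ$-divisor $B\geq0$ on $X$, and a nef $\bQ$-Cartier divisor $M'$ on $X'$. Here $M=\phi_*M'$, and $K_X+B+M$ is required to be $\bQ$-Cartier. We may pull $M'$ back to any higher model. Take $\phi$ to be a log resolution of $(X,B)$, and define $B'$ by
$$K_{X'}+B'+M'=\phi^*(K_X+B+M).$$
The \emph{generalised log discrepancy} of a prime divisor on $X'$ is one minus its coefficient in $B'$. The pair is \emph{generalised lc} if all coefficients of $B'$ are at most $1$.

\subsection{Bounded families}\label{S:bdd}
A set of projective surfaces is \emph{bounded} if, for some $r\in\bN$, each member $X$ has a very ample divisor $H$ with $H^2\leq r$. For a set of generalised pairs $(X,B+M)$, one asks in addition that $H\cdot(K_X+B+M)\leq r$.

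Let $H$ be very ample of degree $e=H^2$ on a normal projective surface $X$. A general member of $|H|$ is a smooth connected curve in the smooth locus of $X$. It has degree $e$, so projection to a plane shows that its genus is at most $(e-1)(e-2)/2$. By adjunction,
\begin{equation}\label{eq:genus}
H\cdot(K_X+H)\leq e(e-3)<(H^2)^2.
\end{equation}

\subsection{Picard groups}\label{S:pic}
We use two standard facts. If $S$ is a smooth projective surface with $H^1(S,\cO_S)=0$, then $\Pic(S)$ is finitely generated, by the N\'eron--Severi theorem. If $C$ is an elliptic curve, then $\Pic^0(C)$ has elements of every finite order and has infinite rank. The statement on the rank is clear for uncountable $k$, and holds in general by \cite[Theorem 10.1]{FJ74}.

\section{Proof of Theorem \ref{thm:bdd}}\label{S:proofbdd}

This section serves only to show that the list in Theorem \ref{thm:unbdd}(2) is complete. We need two known results.

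\begin{thm}[{\cite[Theorem 1.4]{Bir21}}]\label{thm:birkar}
Fix $d,\Phi,v$. As $(X,B+M)$ ranges over $\cF_{glc}(d,\Phi,v)$, the generalised log discrepancies that are at most $1$ form a finite set. So do the coefficients $\mu_i$ with $M_i'\not\equiv0$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Fuj09}, \cite[Lemma 7.1]{Fuj17}}]\label{thm:fujino}
There is $b\in\bN$ such that, if $(X,B)$ is a projective lc surface pair with rational coefficients and $H$ is an ample Cartier divisor with $2H-(K_X+B)$ ample, then $bH$ is very ample.
\end{thm}

We make a multiple of $K_X+B+M$ Cartier by adding a numerically trivial divisor. This idea comes from Schr\"oer's projectivity criterion \cite[Corollary 4.4]{Sch00}. The analogous dichotomy for projectivity of lc surfaces is the subject of \cite{FMS26}.

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
Let $\pi:Y\to X$ be the minimal resolution. We may assume that $X'$ dominates $Y$. Write
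$$\pi^*(K_X+B+M)=K_Y+B_Y+M_Y,$$
where $M_Y$ is the pushforward of $M'$. Since $K_Y$ and $M_Y$ are $\pi$-nef, the negativity lemma gives $B_Y\geq0$. By Theorem \ref{thm:birkar}, there is $n\in\bN$ depending only on $(\Phi,v)$ such that $n\pi^*(K_X+B+M)$ is numerically equivalent to a Cartier divisor $L$.

Let $Z$ be the reduced exceptional divisor of $\pi$. Serre duality gives $H^2(X,\cO_X)=0$, and the fibres of $\pi$ have dimension at most one. Hence, for each $m\geq1$, both maps
$$H^1(Y,\cO_Y)\to H^0(X,R^1\pi_*\cO_Y)\to H^1(mZ,\cO_{mZ})$$
are surjective. So the homomorphism $\Pic^0(Y)\to\Pic^0(mZ)$ of smooth connected algebraic groups is surjective. Its target consists of all line bundles of degree zero on each component of $Z$ \cite[\S9.2]{BLR90}, and so contains $L|_{mZ}$. The closed sets
$$\{P\in\Pic^0(Y)\mid (L+P)|_{mZ}\sim0\}$$
are therefore non-empty. They decrease with $m$, so they have a common point $P$. By the theorem on formal functions, $L+P\sim\pi^*H$ for a Cartier divisor $H$ on $X$. Then $H\equiv n(K_X+B+M)$ is ample.

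As $X$ is a surface, $(X,B)$ is numerically lc by the negativity lemma, and hence lc \cite[Proposition 3.5]{Fuj12}. Thus $M$ is $\bQ$-Cartier, and it is nef because $M'$ is nef. It follows that
$$2H-(K_X+B)\equiv(2n-1)(K_X+B+M)+M$$
is ample, so $bH$ is very ample by Theorem \ref{thm:fujino}. Finally, $(bH)^2=b^2n^2v$ and $bH\cdot(K_X+B+M)=bnv$.
\end{proof}

\begin{rem}\label{rem:weakFano}
The weak Fano surfaces of \cite[\S4.4]{HJ25} are built from a $\bP^1$-bundle $W$ over an elliptic curve, with disjoint sections $C^\pm$ such that $(C^\pm)^2=\pm3$. One blows up a point $p\in C^-$ and contracts the strict transform $G$ of $C^-$ to get $X$. The strict transform of the fibre through $p$ is a $(-1)$-curve disjoint from $G$. Contracting it first gives a $\bP^1$-bundle with disjoint sections of self-intersection $\pm4$. Hence $X$ is the blow up, at a smooth point, of the cone in $\bP^4$ over an elliptic quartic curve. The quadrics through that point embed $X$ with degree $15$, whatever $p$ is. The argument for unboundedness in \cite[\S4.4]{HJ25} takes $\Pic(W)$ to be generated by $C^-$ and one fibre, which holds only modulo numerical equivalence.
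\end{rem}

\section{\texorpdfstring{Unbounded subsets of $\cF_{glc}(2,\Phi,v)$}{Unbounded subsets of Fglc(2,Phi,v)}}\label{S:unbdd}

In this section we prove Theorem \ref{thm:unbdd}. We fix
\begin{itemize}
\item a smooth projective surface $S$ with $H^1(S,\cO_S)=0$, such that either $S=\bP^2$ or $K_S$ is nef,
\item a smooth elliptic curve $C\subset S$, and
\item an ample Cartier divisor $A$ on $S$ with $s:=(A+C)\cdot C>0$.
\end{itemize}
From these data we construct an unbounded set of generalised lc models birational to $S$. Four choices of $(S,C,A)$ are given in \S\ref{S:examples}.

\subsection{The construction}
We have $(K_S+C)|_C\sim0$ and $H^1(S,K_S)=0$, so the section $1$ of $\cO_C$ lifts to a section of $K_S+C$. Its divisor $N\sim K_S+C$ is disjoint from $C$. Moreover, $N$ is nef: if $S=\bP^2$ then $N=0$, and otherwise $K_S$ is nef and $N\cdot C=0$.

Let $\Gamma$ be the image of $\Pic(S)\to\Pic(C)$. By \S\ref{S:pic}, the group $\Gamma$ is finitely generated and the vector space $V:=(\Pic(C)/\Gamma)\otimes\bQ$ has infinite dimension. Let $\ell$ be any prime so large that
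$$\Gamma\text{ has no element of order }\ell,\qquad \ell A\text{ is very ample},\qquad H^1(S,\ell A)=0,$$
and let $\tau\in\Pic^0(C)$ have order $\ell$. Since $V$ is spanned by classes of points, we can choose $p_1,\dots,p_{s-1}\in C$ linearly independent in $V$. By Riemann--Roch, there is a unique point $p_s\in C$ with
\begin{equation}\label{eq:points}
p_1+\dots+p_s\sim(A+C)|_C+\tau.
\end{equation}
Up to a scalar, $\sum p_j=0$ is the only linear relation among the $p_j$ in $V$. In particular, these points are distinct.

Let $f:Y\to S$ be the blow up of $p_1,\dots,p_s$, with exceptional curves $E_1,\dots,E_s$. Let $G$ be the strict transform of $C$, which we identify with $C$, and put
$$L:=f^*A+G=f^*(A+C)-\sum E_j.$$
Then
$$L|_G\sim-\tau,\qquad G^2=-A\cdot C,\qquad K_Y+G\sim f^*N.$$

\begin{lemma}\label{lem:bpf}
The divisor $\ell L$ is base point free. It defines a birational contraction $\pi:Y\to X$ onto a normal projective surface, with exceptional locus $G$.
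\end{lemma}

\begin{proof}
Put $L_i:=\ell f^*A+iG$, so that $L_\ell=\ell L$, and consider
$$0\to\cO_Y(L_{i-1})\to\cO_Y(L_i)\to\cO_G(L_i)\to0.$$
For $i<\ell$ we have $L_i\cdot G=(\ell-i)A\cdot C>0$, so $H^1(G,\cO_G(L_i))=0$. Starting from $H^1(Y,L_0)=H^1(S,\ell A)=0$, induction gives $H^1(Y,L_{\ell-1})=0$. Hence the section $1$ of $\cO_G(\ell L)\simeq\cO_G$ lifts to $Y$, and $|\ell L|$ has no base point on $G$. It has none elsewhere, since $\ell L=f^*(\ell A)+\ell G$.

Finally, $L\cdot G=0$ and $L\cdot E_j=1$, while $L\cdot T\geq A\cdot f_*T>0$ for any other irreducible curve $T$. So the Stein factorisation of the morphism given by $|\ell L|$ contracts exactly $G$.
\end{proof}

\begin{lemma}\label{lem:model}
The divisor $K_X$ is nef and Cartier with $\pi^*K_X\sim f^*N$, and the Weil divisor $M:=\pi_*L$ is ample. With data $\pi:Y\to X$ and $L$, we have
$$(X,M)\in\cF_{glc}(2,\{0,1\},v),\qquad\text{where }v=(N+A)^2+A\cdot C.$$
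\end{lemma}

\begin{proof}
Take $K_Y=f^*N-G$. The support of $K_X=\pi_*f^*N$ misses the point $\pi(G)$, and $X$ is smooth elsewhere. So $K_X$ is Cartier, and $\pi^*K_X=f^*N=K_Y+G$ is nef. By Lemma \ref{lem:bpf}, $\ell L$ is the pullback of an ample Cartier divisor, so $M$ is ample and $\pi^*M=L$. Thus $K_X+M$ is ample and
$$K_Y+G+L=\pi^*(K_X+M).$$
As $Y$ and $G$ are smooth, $(X,M)$ is generalised lc. Its volume is
\[
(f^*(N+A)+G)^2=(N+A)^2+2A\cdot C+G^2=(N+A)^2+A\cdot C.\qedhere
\]
\end{proof}

\subsection{Degrees of embeddings}
The volume in Lemma \ref{lem:model} does not depend on $\ell$. The degree of any embedding of $X$, however, must grow with $\ell$.

\begin{prop}\label{prop:degree}
Every very ample divisor $H$ on $X$ satisfies $H^2>\sqrt{\ell}$.
\end{prop}

\begin{proof}
We may assume that $H$ is effective. Write $\pi^*H=f^*D-\sum m_jE_j$, where $D=f_*\pi^*H$ is effective. Since $\pi$ does not contract $E_j$, we have $m_j=\pi^*H\cdot E_j>0$. Since it contracts $G$, we have $\pi^*H|_G\sim0$, that is,
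$$D|_C\sim\sum m_jp_j.$$
So $\sum m_jp_j=0$ in $V$, and all the $m_j$ equal the same positive integer $m$. Now \eqref{eq:points} gives
\begin{equation}\label{eq:key}
m\tau\sim(D-m(A+C))|_C\in\Gamma.
\end{equation}
As $\Gamma$ has no element of order $\ell$, the prime $\ell$ divides $m$.

If $K_S$ is nef, then
$$H\cdot K_X=D\cdot(K_S+C)\geq D\cdot C=sm\geq\ell.$$
If $S=\bP^2$, then taking degrees in \eqref{eq:key} gives $D\sim m(A+C)$. Hence $\pi^*H\sim mL$, and the positive integer $H^2=m^2L^2$ is at least $\ell$. In both cases $H\cdot(K_X+H)\geq\ell$, and we conclude by \eqref{eq:genus}.
\end{proof}

\subsection{Surfaces of each Kodaira dimension}\label{S:examples}
It remains to choose $(S,C,A)$. The coefficients of $A$ below are chosen only to make the four volumes equal.

\smallskip
(a) Let $S=\bP^2$, let $C$ be a smooth cubic, and let $h$ be a line.

\smallskip
(b), (c) Let $S\subset\bP^1\times\bP^2$ be a smooth divisor of bidegree $(a,3)$, with $a=2$ in case (b) and $a=3$ in case (c). Let $C$ be a general fibre of $S\to\bP^1$, which is a smooth plane cubic, and let $h$ be the pullback of a line in $\bP^2$. Then $K_S\sim(a-2)C$, $h^2=a$ and $C^2=0$. Every positive combination of $h$ and $C$ is ample.

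\smallskip
(d) Let $S=\{cq+wg=0\}\subset\bP^3$, where $c(x,y,z)$ and $q(x,y,z)$ define a smooth plane cubic and a smooth conic, and $g(x,y,z,w)$ is a general quartic. By Bertini's theorem, $S$ is smooth away from the curve $\{w=cq=0\}$. A singular point on this curve would satisfy $c=q=g=0$, which is impossible for general $g$. So $S$ is a smooth quintic containing $C=\{w=c=0\}$. If $h$ is a hyperplane section, then $K_S\sim h$, $h^2=5$ and $C^2=-3$. The divisor $5h+2C\sim3h+2N$ is ample, as $N$ is nef.

\smallskip
In all cases $h\cdot C=3$. In (b), (c) and (d), the divisor $K_S$ is nef, and $H^1(S,\cO_S)=0$ because $S$ is an ample divisor in $\bP^1\times\bP^2$ or $\bP^3$. We take $A$ as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c|c}
 & N & \kappa(S) & \kappa(S,N) & A & s & (N+A)^2 & A\cdot C\\ \hline
\text{(a)} & 0 & -\infty & 0 & 15h & 54 & 225 & 45\\
\text{(b)} & C & 0 & 1 & 6h+4C & 18 & 252 & 18\\
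\text{(c)} & 2C & 1 & 1 & h+42C & 3 & 267 & 3\\
\text{(d)} & h+C & 2 & 2 & 5h+2C & 6 & 261 & 9
\end{array}
\]
Here $N$ is listed up to linear equivalence.

\begin{proof}[Proof of Theorem \ref{thm:unbdd}]
In each row of the table, the last two entries add up to $270$. So for each row and every large prime $\ell$, Lemma \ref{lem:model} gives
$$(X_\ell,M_\ell)\in\cF_{glc}(2,\{0,1\},270),$$
with $K_{X_\ell}$ nef and Cartier and $M_\ell$ an ample Weil divisor. Since $X_\ell$ is birational to $S$, we have $\kappa(X_\ell)=\kappa(S)$. Since $\pi^*K_{X_\ell}\sim f^*N$, we have $\kappa(X_\ell,K_{X_\ell})=\kappa(S,N)$. The table contains all the values required in (1) and (2). By Proposition \ref{prop:degree}, the surfaces $X_\ell$ coming from any one row are unbounded as $\ell\to\infty$.
\end{proof}

\end{document}
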